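# Laplacian eigenvalues and the homotopy type of independence complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\lambda_1\ge\dots\ge\lambda_n$ be the Laplacian eigenvalues of a graph $G$. Extending work of Aharoni, Berger and Meshulam, Lew bounded the Laplacian eigenvalues of the independence complex $I(G)$. He deduced that its real homology vanishes below dimension $m$ if $\lambda_1+\dots+\lambda_m<n$. We prove that the same hypothesis makes $I(G)$ homotopically $(m-1)$-connected. If $G$ has no isolated vertices, it also makes the $m$-skeleton vertex decomposable. We further bound the Betti numbers over every field, and we sharpen Lew's eigenvalue inequality to one that is exact for all disjoint unions of cliques. The three theorems allow vertex weights.

## 1. Introduction

Let $G=(V,E)$ be a finite simple graph with $n$ vertices, and let $I(G)$ be its complex of independent sets. We write $N(\cdot)$ and $N[\cdot]$ for open and closed neighbourhoods. For weights $w:V\to[0,\infty)$, put $w(U)=\sum_{v\in U}w_v$ and $W=w(V)$. Subgraphs carry the restricted weights.

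The weighted Laplacian $\mathcal L(G,w)$ is the symmetric matrix with diagonal entries $w(N(v))$, entries $-\sqrt{w_uw_v}$ for $uv\in E$, and zeros elsewhere. Thus

$$x^{T}\mathcal L(G,w)x=\sum_{uv\in E}\big(\sqrt{w_v}\,x_u-\sqrt{w_u}\,x_v\big)^2. \tag{1}$$

For $w\equiv1$ this is the usual Laplacian. Let $\lambda_1\ge\dots\ge\lambda_n=0$ be its eigenvalues, and put $\lambda_j=0$ for $j>n$. For $F\subseteq[n]$, write $\lambda_F=\sum_{j\in F}\lambda_j$. Let $\mu^{(k)}_1\le\mu^{(k)}_2\le\cdots$ be the eigenvalues of the vertex-weighted $k$-dimensional Laplacian $L^w_k(I(G))$ of [10].

### Previous results

The main theorem of Lew [10] and its two corollaries are as follows.

* **(L1)** $\mu_i^{(k)}$ is at least $W$ minus the $i$-th largest of the numbers $\lambda_F$, $F\in\binom{[n]}{k+1}$.
* **(L2)** $\dim\tilde H_k(I(G);\mathbb R)\le M_k:=\big|\{F\in\binom{[n]}{k+1}:\lambda_F\ge W\}\big|$.
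* **(L3)** If $\lambda_1+\dots+\lambda_m<W$, then $\tilde H_k(I(G);\mathbb R)=0$ for $k\le m-1$.

Aharoni, Berger and Meshulam [1] had obtained the conclusion of (L3) for $w\equiv1$ when $m\lambda_1<n$. Zhan, Huang and Zhou [16] and Han and Lu [9] extended (L1) to non-flag complexes, and Bartmann and Keller [3] did the same for the inequality of [1]. Liu and Ning [11] applied [1] to graphs without large induced stars.

All these results concern real coefficients. Positivity of the Laplacians does not by itself exclude torsion or a fundamental group, as a flag triangulation of $\mathbb{RP}^2$ shows.

The standard homotopical bounds use degrees or domination numbers instead (see [2, 12]). For example, if $G$ has maximum degree $d_{\max}>0$ and $2d_{\max}m<n$, then $I(G)$ is $(m-1)$-connected. Dochtermann and Engström [6] showed that its $m$-skeleton is then vertex decomposable.

### New results

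**Theorem 1.** *Let $m\ge0$ and suppose that $\lambda_1+\dots+\lambda_m<W$.*

*(a) The complex $I(G)$ is $(m-1)$-connected. In particular, (L3) holds with arbitrary coefficients.*

*(b) If $G$ has no isolated vertices, the $m$-skeleton of $I(G)$ is pure of dimension $m$ and vertex decomposable. Hence it is shellable, and Cohen–Macaulay over every field.*

To my knowledge, (a) is new even under the stronger hypothesis $m\lambda_1<n$ of [1]. The strict inequality is needed: a disjoint union of $m$ copies of $K_s$, $s\ge2$, has $\lambda_1+\dots+\lambda_m=n$ and $\tilde H_{m-1}\ne0$.

For $w\equiv 1$ we have $\lambda_1\le2d_{\max}$, so our hypothesis is weaker than $2d_{\max}m<n$. For non-bipartite Ramanujan graphs of large degree, it nearly doubles that range of $m$.

Part (a) is the case $r=0$ of the next theorem. Let $b(n,r,j)$ be the number of $j$-subsets of $[n]$ that meet $[r]$.

**Theorem 2.** *Let $r,m\ge0$ and suppose that $\lambda_{r+1}+\dots+\lambda_{r+m}<W$. Then $I(G)$ is homotopy equivalent to a CW complex that has, apart from a base vertex, at most $b(n,r,j)$ cells of dimension $j-1$ for each $1\le j\le m$.*

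*Consequently, for every weighted graph, every field $\mathbb F$ and $0\le k<n$,*

$$\frac{\dim\tilde H_k(I(G);\mathbb F)}{\binom n{k+1}}\le(k+1)\left(\frac{M_k}{\binom n{k+1}}\right)^{1/(k+1)}. \tag{2}$$

Over $\mathbb R$, (2) is weaker than (L2) unless $k=0$ or $M_k=0$. I do not know whether (L2) itself holds over finite fields. Over $\mathbb R$, however, both (L1) and (L2) can be sharpened.

**Theorem 3.** *Each orthonormal eigenbasis of $\mathcal L(G,w)$, ordered by decreasing eigenvalue, determines a simplicial complex $\Delta$ on $[n]$ with the same $f$-vector as $I(G)$ and the following property. For $k\ge0$, list the $k$-faces of $\Delta$ so that $\lambda_{F_1}\ge\lambda_{F_2}\ge\cdots$. Then*

$$\mu^{(k)}_i\ge W-\lambda_{F_i}\qquad\text{for all } 1\le i\le f_k(I(G)). \tag{3}$$

*In particular, $\dim\tilde H_k(I(G);\mathbb R)$ is at most the number of $k$-faces $F$ of $\Delta$ with $\lambda_F\ge W$.*

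*If $G$ is a disjoint union of cliques and each basis vector is supported on one clique, then (3) is an equality for all $k$ and $i$.*

Since (3) uses a subfamily of the sets in (L1), it is never weaker. The pairs missing from $\Delta$ form a graph $G^*$ with exactly $|E|$ edges, which can be found by Gaussian elimination in $\bigwedge^2\mathbb R^V$. For all $k$ at once, every set containing an edge of $G^*$ may be discarded from (L1) and (L2).

The gain can be exponential. For $t$ disjoint triangles, $w\equiv1$ and $k=t-1$, (L2) gives $\binom{2t}{t}$, while Theorem 3 gives the true Betti number $2^t$.

## 2. Sliding the weights along an eigenvector

Write $S_{r,m}(G,w)=\lambda_{r+1}+\dots+\lambda_{r+m}$ and $S_m=S_{0,m}$. We use two elementary facts.

* **(F1)** If $H$ is any subgraph of $G$, then $\lambda_j(H,w)\le\lambda_j(G,w)$ for all $j$. This follows from (1).
* **(F2)** If $w_v=0$, then $\mathcal L(G,w)$ is the direct sum of $\mathcal L(G-v,w)$ and the $1\times1$ matrix $\big(w(N(v))\big)$.

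A vertex of weight zero is therefore well suited to an induction by deletion and link. The key lemma says that we can always create one. Moving until a coordinate vanishes is familiar from Carathéodory's theorem. The new ingredient is identity (5) below.

**Lemma 4.** *Let $n\ge2$, $r\ge0$ and $m\ge1$. For every $w\ge0$ there is a $w'\ge0$ that vanishes at some vertex and satisfies*
$$w'(V)=w(V),\qquad S_{r,m}(G,w')\le S_{r,m}(G,w).$$

*Proof.* We may assume that $w$ is positive. Put $p=\min(r+m,n-1)$. Since $\lambda_n=0$ for all weights, we always have $S_{r,m}=\sum_{j=r+1}^p\lambda_j$. If $p\le r$ this sum is empty, and we put all the weight on one vertex.

Otherwise let $\theta=\lambda_p(G,w)$. The vector $(\sqrt{w_v})_v$ lies in the kernel of $\mathcal L(G,w)$. As $p\le n-1$, there is an eigenvector $x\neq0$ for $\theta$ orthogonal to it. Put $g_v=x_v/\sqrt{w_v}$. Then

$$\sum_v w_vg_v=0,\qquad \sum_{u\in N(v)}w_ug_u=\big(w(N(v))-\theta\big)g_v\quad(v\in V). \tag{4}$$

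Define
$$w^t_v=(1+tg_v)w_v,\qquad D_t=\operatorname{diag}(1+tg_v).$$
By (4), $w^t(V)=w(V)$, and $g$ takes both signs. So $w^t\ge0$ exactly on an interval $[t_-,t_+]$ with $t_-<0<t_+$. At each endpoint some weight vanishes.

The second equation in (4) gives
$$w^t(N(v))-\theta=(1+tg_v)\big(w(N(v))-\theta\big).$$
Hence, for $t\in[t_-,t_+]$,

$$\mathcal L(G,w^t)-\theta I=D_t^{1/2}\big(\mathcal L(G,w)-\theta I\big)D_t^{1/2}. \tag{5}$$

Indeed, we have just checked the diagonal entries, and the other entries agree by the definition of $w^t$.

Let $P$ be the positive part of $\mathcal L(G,w)-\theta I$, obtained by replacing its negative eigenvalues by $0$. By (5),
$$\mathcal L(G,w^t)\preceq\theta I+D_t^{1/2}PD_t^{1/2}.$$
The matrix $D_t^{1/2}PD_t^{1/2}$ has the same eigenvalues as $P^{1/2}D_tP^{1/2}$. Call them $\alpha_1(t)\ge\dots\ge\alpha_n(t)\ge0$. Then
$$S_{r,m}(G,w^t)\le\varphi(t):=(p-r)\theta+\sum_{j=r+1}^n\alpha_j(t).$$
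Equality holds at $t=0$, because $\alpha_j(0)=\lambda_j-\theta$ for $j\le p$ and $\alpha_j(0)=0$ for $j>p$.

The matrix $P^{1/2}D_tP^{1/2}$ is an affine function of $t$. So its trace is affine in $t$, and by Ky Fan's maximum principle the sum of its $r$ largest eigenvalues is convex in $t$. Hence $\varphi$ is concave, and $\varphi(t)\le\varphi(0)$ for some $t\in\{t_-,t_+\}$. Take $w'=w^t$. ∎

## 3. Proof of Theorems 2 and 1(a)

A *model* of a nonempty space is a homotopy equivalent finite CW complex $X$ with a chosen base vertex. For $j\ge1$, let $c_j(X)$ count its $(j-1)$-cells other than the base vertex, and put $c_0(X)=0$. The empty space is its own model, with $c_0=1$ and $c_j=0$ for $j\ge1$. The following gluing fact is standard.

**Lemma 5.** *Let $n\ge2$, and let $X'$ and $X''$ be models of $I(G-v)$ and $I(G-N[v])$. Then $I(G)$ has a model $X$ with $c_j(X)=c_j(X')+c_{j-1}(X'')$ for all $j\ge1$.*

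*Proof.* The complex $I(G)$ is obtained from $I(G-v)$ by attaching a cone over $I(G-N[v])$. If the latter is empty, add a point to $X'$.

Otherwise $I(G)$ is homotopy equivalent to the mapping cone of a cellular map $X''\to X'$. Its cells are the cells of $X'$, the apex, and the cones over the cells of $X''$. Contract the edge that is the cone over the base vertex of $X''$. ∎

*Proof of Theorem 2.* We use induction on $n$, for all $r$ and $m$ at once. The hypothesis forces $W>0$, so $n\ge1$. The cases $m=0$ and $n=1$ are trivial. Otherwise, by Lemma 4, we may assume that $w_v=0$ for some $v$.

Put $G'=G-v$, $G''=G-N[v]$ and $\delta=w(N(v))$. The total weights of $G'$ and $G''$ are $W$ and $W-\delta$. By (F2), the eigenvalue sequence of $G'$ is obtained from that of $G$ by deleting a term $\lambda_q=\delta$, where $q\le n$.

*Case 1: $q\le r$.* Then $S_{r-1,m}(G',w)=S_{r,m}(G,w)<W$. Apply the induction hypothesis to $G'$, and use $I(G'')$ as its own model. For $1\le j\le m$, Lemma 5 gives
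$$c_j\le b(n-1,r-1,j)+\binom{n-1}{j-1}=b(n,r,j).$$
The equality sorts subsets by whether they contain $1$.

*Case 2: $q>r$.* By (F1), $S_{r,m}(G',w)<W$. Moreover, $\delta+S_{r,m-1}(G',w)$ is a sum of $m$ eigenvalues of $G$ with distinct indices greater than $r$. It is therefore at most $S_{r,m}(G,w)<W$. By (F1) again,
$$S_{r,m-1}(G'',w)\le S_{r,m-1}(G',w)<W-\delta.$$
So $G''$ is nonempty, and the induction hypothesis applies to both graphs. Since $b$ is nondecreasing in its first argument, Lemma 5 gives, for $1\le j\le m$,
$$c_j\le b(n-1,r,j)+b(n-1,r,j-1)=b(n,r,j).$$
The equality sorts subsets by whether they contain $n$, and uses $n\ge q>r$. This completes the induction.

To prove (2), put $m=k+1$. We may assume $M_k<\binom nm$, since otherwise (2) is trivial. Then $S_{n-m,m}<W$. Let $r\le n-m$ be least with $S_{r,m}<W$. By the first part,
$$\dim\tilde H_k(I(G);\mathbb F)\le b(n,r,m)\le r\binom{n-1}{m-1}=\frac{rm}{n}\binom nm .$$
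If $r=0$ we are done. Otherwise $S_{r-1,m}\ge W$, so $M_k$ counts every $m$-subset of $[r+m-1]$. Hence
$$M_k\ge\binom{r+m-1}{m}\ge\frac{r^m}{m!}\ge\Big(\frac rn\Big)^m\binom nm,$$
and (2) follows. ∎

*Proof of Theorem 1(a).* For $m=0$ the claim is that $G$ is nonempty, which holds because $W>0$. For $m\ge1$, Theorem 2 with $r=0$ gives a model whose $(m-1)$-skeleton is a point. Such a complex is $(m-1)$-connected. ∎

## 4. Proof of Theorem 1(b)

A pure complex is *vertex decomposable* if it is a simplex (possibly $\{\emptyset\}$), or if it has a vertex whose link and deletion are pure and vertex decomposable. Such complexes are shellable [13].

We use a recursion of the kind employed in [8]. Call every graph *$0$-decomposable*. For $j\ge1$, call $G$ *$j$-decomposable* if either

* $G$ consists of exactly $j$ isolated vertices, or
* for some vertex $v$, the graph $G-v$ is $j$-decomposable and $G-N[v]$ is $(j-1)$-decomposable.

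In the $(j-1)$-skeleton of $I(G)$, the deletion of $v$ is the $(j-1)$-skeleton of $I(G-v)$, and the link of $v$ is the $(j-2)$-skeleton of $I(G-N[v])$. By induction, if $G$ is $j$-decomposable, then the $(j-1)$-skeleton of $I(G)$ is pure of dimension $j-1$ and vertex decomposable. We also need two observations.

* **(D1)** Every nonempty graph is $1$-decomposable: delete vertices until one remains.
* **(D2)** Adding an isolated vertex to a $j$-decomposable graph gives a $(j+1)$-decomposable graph. For $j=0$ this is (D1). For $j\ge1$ it follows by induction along the recursion, using the same vertices $v$.

In particular, a graph with at least $j$ isolated vertices is $j$-decomposable. The next lemma accounts for the isolated vertices created during the induction.

**Lemma 6.** *If $\sigma$ is an independent set of $s\le m$ non-isolated vertices, then*
$$w(N[\sigma])+S_{m-s}(G-N[\sigma],w)\le S_m(G,w).$$

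*Proof.* A star with centre $c$ and nonempty leaf set $B$ has its total weight as an eigenvalue. For positive weights, an eigenvector is given by $x_c=\sqrt{w_c}\,w(B)$ and $x_u=-w_c\sqrt{w_u}$ for $u\in B$. The general case follows by continuity.

The edges meeting $\sigma$ cover $N[\sigma]$. A minimal subcover is a disjoint union of stars, each with at least one edge. Each star contains a vertex of $\sigma$, so there are at most $s$ stars.

Let $H$ be the disjoint union of these stars and $G-N[\sigma]$. The left side of the inequality is a sum of at most $m$ eigenvalues of $H$, so it is at most $S_m(H,w)$. Now apply (F1). ∎

*Proof of Theorem 1(b).* We show by induction on $n$ that a graph $G$ with no isolated vertices and $S_m(G,w)<W$ is $(m+1)$-decomposable. For $m=0$, use (D1). For $m\ge1$, note that $n\ge2$, so by Lemma 4 we may assume that $w_v=0$ for some $v$.

We must show that $G-v$ is $(m+1)$-decomposable and that $G-N[v]$ is $m$-decomposable. Let $H$ be one of these two graphs, and let $Z$ be its set of isolated vertices. Put $\sigma=Z$ in the first case and $\sigma=Z\cup\{v\}$ in the second. In both cases the goal is that $H$ is $(m+1-|\sigma|+|Z|)$-decomposable.

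If $\sigma=\emptyset$, then $H=G-v$ has no isolated vertices and has total weight $W$. By (F1), the induction hypothesis applies.

If $|\sigma|>m$, the goal holds because $H$ has $|Z|$ isolated vertices.

Now suppose $1\le|\sigma|\le m$. The set $\sigma$ is independent, and $H-Z=G-N[\sigma]$. Indeed, $N(Z)=\{v\}$ in the first case, and $N(Z)\subseteq N(v)$ in the second. Lemma 6 gives
$$S_{m-|\sigma|}(H-Z,w)<W-w(N[\sigma]).$$
The right side is the total weight of $H-Z$, and $H-Z$ has no isolated vertices. By induction it is $(m+1-|\sigma|)$-decomposable. Apply (D2) once for each vertex of $Z$. ∎

## 5. Proof of Theorem 3

We keep Lew's comparison with an additive compound matrix. We replace Cauchy interlacing by the greedy basis construction of algebraic shifting [4], applied to an eigenbasis instead of a generic basis.

**The complex $\Delta$.** Let $x_1,\dots,x_n$ be an orthonormal basis with $\mathcal Lx_j=\lambda_jx_j$, where $\mathcal L=\mathcal L(G,w)$. The products $x_F=\bigwedge_{j\in F}x_j$ form an orthonormal basis of $\bigwedge\mathbb R^V$. Let $J$ be the ideal generated by the elements $e_u\wedge e_v$, $uv\in E$. It is spanned by the $e_\sigma$ with $\sigma$ not independent.

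For distinct sets of equal size, write $F'\prec F$ if $\lambda_{F'}>\lambda_F$, or if $\lambda_{F'}=\lambda_F$ and $\min(F\triangle F')\in F'$. This is a total order on the sets of each size. Define
$$\Delta=\big\{F\subseteq[n]:\ x_F\notin J+\operatorname{span}\{x_{F'}:F'\prec F\}\big\}.$$
In each degree, the $x_F$ with $F\in\Delta$ form a basis modulo $J$. So $\Delta$ and $I(G)$ have equally many sets of each size.

Suppose $F\notin\Delta$ and $j\notin F$. Multiply the relation for $x_F$ by $x_j$. Terms with $j\in F'$ vanish, and the others satisfy $F'\cup\{j\}\prec F\cup\{j\}$. Hence $F\cup\{j\}\notin\Delta$. So $\Delta$ is a simplicial complex.

**Lew's comparison.** Let $C\subseteq\bigwedge^{k+1}\mathbb R^V$ be the span of the $e_\sigma$ with $\sigma$ independent. It is the orthogonal complement of $J$ in this degree. The additive compound $\mathcal L^{[k+1]}$ is the extension of $\mathcal L$ as a derivation, so $\mathcal L^{[k+1]}x_F=\lambda_Fx_F$. Let $Q$ be its compression to $C$.

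By the matrix formulas in [10, §2], $L_k^w(I(G))$ has diagonal entries $W-w(N(\sigma))$, and $Q$ has diagonal entries $\sum_{v\in\sigma}w(N(v))$. Their off-diagonal $(\sigma,\tau)$ entries vanish unless $\sigma\setminus\tau=\{u\}$, $\tau\setminus\sigma=\{v\}$ and $uv\in E$. In that case they are $\varepsilon w_v$ and $-\varepsilon\sqrt{w_uw_v}$ respectively, with the same sign $\varepsilon$.

For positive $w$, conjugation by $\operatorname{diag}\big(\prod_{v\in\sigma}\sqrt{w_v}\big)$ therefore turns $L_k^w(I(G))$ into
$$WI-Q+R,\qquad R=\operatorname{diag}\Big(\sum_{v\in\sigma}w(N(v))-w(N(\sigma))\Big)\succeq0 .$$
By continuity, the two matrices have the same spectrum for all $w\ge0$. So it suffices to show that the $i$-th largest eigenvalue of $Q$ is at most $\lambda_{F_i}$.

**The eigenvalues of $Q$.** List the $k$-faces of $\Delta$ as $F_1\prec F_2\prec\cdots$. Let $C_i$ consist of the $z\in C$ orthogonal to $x_{F_1},\dots,x_{F_{i-1}}$. It has codimension at most $i-1$ in $C$.

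By the definition of $\Delta$, every $x_F$ with $F\prec F_i$ lies in $J+\operatorname{span}\{x_{F_1},\dots,x_{F_{i-1}}\}$, and so is orthogonal to $C_i$. Thus each $z\in C_i$ is a combination of vectors $x_F$ with $\lambda_F\le\lambda_{F_i}$, and
$$\langle z,Qz\rangle=\langle z,\mathcal L^{[k+1]}z\rangle\le\lambda_{F_i}\|z\|^2 .$$
The Courant–Fischer theorem now gives (3). The bound on homology follows because $\dim\tilde H_k(I(G);\mathbb R)$ is at most the number of zero eigenvalues of $L_k^w(I(G))$ [10, §2.3].

**Equality.** Let $G$ be a disjoint union of cliques $V_a$, with each $x_j$ supported on one clique. The vertices of an independent set have disjoint neighbourhoods, so $R=0$. The ideal $J$ is generated by the spaces $\bigwedge^2\mathbb R^{V_a}$. It is therefore spanned by the $x_F$ that use two basis vectors from the same clique. The remaining sets $F$ form $\Delta$, and those of size $k+1$ give an eigenbasis of $Q$ with eigenvalues $\lambda_F$. ∎

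## 6. Consequences of Theorem 1

Let $\eta_\pi(X)$ be the supremum of the integers $\ell$ for which $X$ is $(\ell-2)$-connected. If $\lambda_1(G,w)\le c$, where $c,W>0$, then Theorem 1(a) with $m=\lceil W/c\rceil-1$ gives

$$\eta_\pi(I(G))\ge W/c. \tag{6}$$

**Clique complexes.** Let $H$ have Laplacian eigenvalues $0=a_1\le a_2\le\dots\le a_n$, and let $0\le k\le n-2$. *If $a_2+\dots+a_{k+2}>kn$, then the clique complex of $H$ is $k$-connected.* Indeed, the complement of $H$ has $\lambda_j=n-a_{j+1}$ for $j<n$. For example, $a_2>n/2$ forces simple connectivity.

**Edge ideals.** The depth of a Stanley–Reisner ring is one more than the largest dimension of a Cohen–Macaulay skeleton [14]. So if $G$ has no isolated vertices, Theorem 1(b) with $w\equiv1$ gives, over every field,
$$\operatorname{depth}\ \mathbb F[y_v:v\in V]/(y_uy_v:uv\in E)\ \ge\ \min\{\ell:\lambda_1+\dots+\lambda_\ell\ge n\}.$$

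**Vector domination.** Take vectors $p_v$ with $p_u\cdot p_v\ge0$ for all $u,v$ and $p_u\cdot p_v\ge1$ on edges. Take $w\ge0$ with $\sum_vw_v\,p_u\cdot p_v\le1$ for all $u$. By linear programming duality, the parameter $\Gamma(G)$ of [1] is the supremum of $W$ over these choices. As in [1, 10], formula (1) gives
$$x^T\mathcal Lx\le\sum_u x_u^2\sum_vw_v\,p_u\cdot p_v-\Big\|\sum_u\sqrt{w_u}\,x_up_u\Big\|^2\le\|x\|^2 .$$
Hence (6) yields $\eta_\pi(I(G))\ge\Gamma(G)$, which [1] proved for real homology.

In particular, the matching complex of an $s$-uniform hypergraph with fractional matching number $\nu^*$ has $\eta_\pi\ge\nu^*/s$. To see this, take incidence vectors of the hyperedges, and let $w$ be an optimal fractional matching divided by $s$.

**Graphs without large induced stars.** If $G$ has no induced $K_{1,s}$, $s\ge2$, then $\lambda_1\le(2-2/s)(d_{\max}+1)$ for $w\equiv1$ [11]. So the homological bound of Liu and Ning holds homotopically:
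$$\eta_\pi(I(G))\ge\frac{sn}{2(s-1)(d_{\max}+1)}.$$

**Tverberg partitions.** This application needs coefficients modulo a prime, which (L3) does not provide.

**Corollary 7.** *Let $q=p^a$ be a prime power, let $d\ge1$, and put $T=(d+1)(q-1)$. Let $H$ be a graph on $n>T(1+\lambda_1(H)/q)$ vertices. For every continuous map $f$ from the simplex on $V(H)$ to $\mathbb R^d$, there are $q$ pairwise disjoint faces, each independent in $H$, whose images have a common point.*

*Proof.* We use the standard reduction, as in [7]. The Cartesian product $H\,\square\,K_q$ has $nq$ vertices and largest Laplacian eigenvalue $\lambda_1(H)+q$. By Theorem 1(a), $X=I(H\,\square\,K_q)$ is $(T-1)$-connected.

The points of $X$ are formal convex combinations $\sum_{j=1}^q t_jy_j$ of points in pairwise disjoint independent faces. The group $(\mathbb Z/p)^a$ acts freely by permuting the indices regularly. Send such a point to $\big(t_j,t_jf(y_j)\big)_{j=1}^q$ in $(\mathbb R^{d+1})^q$ modulo the diagonal. This is an equivariant map to a $T$-dimensional representation with no nonzero fixed vector.

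By Volovikov's lemma [15], such a map has a zero whenever $\tilde H^i(X;\mathbb F_p)=0$ for $i\le T-1$. At a zero, all $t_j$ equal $1/q$ and all $f(y_j)$ coincide. ∎

Thus $n>(1+\epsilon)T$ and $q\ge(2/\epsilon)\,d_{\max}$ suffice, for all $d$ and $d_{\max}$. Engström and Norén [8] proved such a statement with a constant $K_\epsilon$ in place of $2/\epsilon$, for large $d$ and $d_{\max}$. See [5] for recent work on special classes of graphs.
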